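\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}

\newcommand{\nc}{\newcommand}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}}
\nc{\G}{\mathsf{G}} \nc{\PPP}{\mathsf{P}} \nc{\Q}{\mathsf{Q}} \nc{\K}{\mathsf{K}}
\nc{\Aa}{\mathsf{A}} \nc{\N}{\mathsf{N}} \nc{\Ll}{\mathsf{L}} \nc{\Hh}{\mathsf{H}}
\nc{\F}{\mathsf{F}} \nc{\Cc}{\mathsf{C}} \nc{\Ss}{\mathsf{S}} \nc{\Sl}{\mathsf{SL}}
\nc{\ggo}{\mathfrak{g}} \nc{\pg}{\mathfrak{p}} \nc{\qg}{\mathfrak{q}} \nc{\kg}{\mathfrak{k}}
\nc{\ag}{\mathfrak{a}} \nc{\ngo}{\mathfrak{n}} \nc{\lgo}{\mathfrak{l}} \nc{\rg}{\mathfrak{r}}
\nc{\ug}{\mathfrak{u}} \nc{\zg}{\mathfrak{z}} \nc{\cg}{\mathfrak{c}} \nc{\bg}{\mathfrak{b}}
\nc{\sg}{\mathfrak{s}} \nc{\tg}{\mathfrak{t}} \nc{\vg}{\mathfrak{v}} \nc{\slg}{\mathfrak{sl}}
\nc{\nb}{\bar{\mathfrak{n}}}
\nc{\la}{\langle} \nc{\ra}{\rangle}
\nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}}
\nc{\ddt}{\tfrac{{\rm d}}{{\rm d}t}}
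\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}} \nc{\Aut}{\operatorname{Aut}}
\nc{\tr}{\operatorname{tr}} \nc{\ric}{\operatorname{ric}} \nc{\Span}{\operatorname{span}}
\nc{\diag}{\operatorname{diag}} \nc{\proj}{\operatorname{pr}} \nc{\Id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{teointro}{Theorem}
\renewcommand{\theteointro}{\Alph{teointro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Homogeneous Einstein metrics on Euclidean spaces]{Homogeneous Einstein metrics on Euclidean spaces: a short proof of the B\"ohm--Lafuente theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\"ohm and Lafuente that every homogeneous Einstein metric on $\RR^n$ is isometric to a left-invariant metric on a solvable Lie group. A maximum principle yields a convex function adapted to a minimal parabolic subgroup of the isometry group, and the Jacobi fields along its gradient lines force this subgroup to be transitive.
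\end{abstract}

\maketitle

On a connected homogeneous Riemannian manifold $(M^n,g)$ the Einstein equation $\ric_g=\lambda\cdot g$ is algebraic, and the nature of its solutions depends on the sign of $\lambda\in\RR$. If $\lambda>0$ then $M^n$ is compact by Myers' theorem, and if $\lambda=0$ then $g$ is flat by a theorem of Alekseevskii and Kimel'fel'd \cite{AK}. For $\lambda<0$, Alekseevskii conjectured that $M^n$ is diffeomorphic to $\RR^n$, see \cite[7.57]{Bes}, and this was confirmed by B\"ohm and Lafuente \cite{BL23}. The model examples are the \emph{Einstein solvmanifolds}: simply-connected solvable Lie groups with a left-invariant Einstein metric. Their structure is described by the work of Heber \cite{Heb} and Lauret \cite{Lau}.

Our aim is to give a short proof of the following theorem of B\"ohm and Lafuente.

\begin{teointro}[\cite{BL22}]\label{thm_main}
If $g$ is a homogeneous Einstein metric on $\RR^n$, then $(\RR^n,g)$ is isometric to a simply-connected solvable Lie group with a left-invariant metric.
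\end{teointro}

The difficulty is that a group acting transitively on $\RR^n$ need not have a transitive solvable subgroup, as the universal cover of $\Sl(2,\RR)^k$ shows. We know of three earlier proofs. The original one \cite{BL22} starts from the structure theory of homogeneous Einstein spaces \cite{LL}, \cite{JP}, \cite{AL}. It then studies cohomogeneity-one actions, distinguishing cases according to the list of Hermitian symmetric spaces, and ends with a theorem of Nikonorov \cite{Nik}. The second comes with the solution of Alekseevskii's conjecture in \cite{BL23}. It combines the same structure theory with a rigidity theorem for cocompact actions and further curvature estimates. Most recently, Martinez Wagner \cite{MW} deduced both the conjecture and Theorem \ref{thm_main} from a splitting theorem, whose proof builds on that rigidity theorem. All three depend on the Kirwan--Ness stratification of the space of Lie brackets, introduced into the subject in \cite{Lau}.

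The proof below uses none of these results. For $\lambda<0$ it needs only Bochner's formulas, the maximum principle, Jacobi fields and textbook Lie theory. Its main step is the following statement, in which the topology of $M^n$ plays no role. Minimal parabolic subgroups of a connected Lie group are pulled back from its adjoint semisimple quotient: see Section \ref{sec_parabolic}.

\begin{teointro}\label{thm_trans}
Let $(M^n,g)$ be a connected homogeneous manifold with $\ric_g=-g$, and let $\G$ be the identity component of its isometry group. Then every minimal parabolic subgroup $\PPP\leq \G$ acts transitively on $M^n$.
\end{teointro}

The Levi factor of $\PPP$ is compact. If $M^n=\RR^n$ it therefore has a fixed point, and Theorem \ref{thm_main} follows at once. Transitivity of a minimal parabolic subgroup is also the last step in \cite{BL23}, where it is proved by a different method, for a group supplied by the structure theory.

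A priori one only knows that $\PPP$ acts cocompactly. This is enough to produce an analogue of a Busemann function. Throughout, we identify the Lie algebra of a group of isometries with the corresponding Lie algebra of Killing fields, so that $\Ad(p)X=p_*X$. For a space $\vg$ of Killing fields we write $\vg\cdot x:=\{X_x: X\in\vg\}\subset T_xM$, and Hessians are regarded as symmetric endomorphisms.

\begin{teointro}\label{thm_convex}
Let $(M^n,g)$ be complete and connected with $\ric_g=-g$, and let $\PPP$ be a closed subgroup of its isometry group with compact orbit space. Let $\ngo\neq 0$ be an $\Ad(\PPP)$-invariant nilpotent ideal in the Lie algebra $\pg$ of $\PPP$ such that
\begin{enumerate}[{\rm (i)}]
\item the non-zero elements of $\ngo$ vanish nowhere on $M^n$;
\item $\PPP$ acts on $\pg/\ngo$ by linear maps of determinant $\pm1$.
\end{enumerate}
Then there is a smooth function $b:M^n\to\RR$ whose gradient is $\PPP$-invariant and of constant length, and whose Hessian at any point $x$ vanishes on $(\ngo\cdot x)^\perp$ and is positive definite on $\ngo\cdot x$, with eigenvalues independent of $x$.
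\end{teointro}

Let us outline the proofs. We construct two functions $f$ and $b$ which $\PPP$ changes by the same additive constants: $f$ is the logarithm of a weighted volume of the $\ngo$-orbits, and $e^{-b}$ is a positive harmonic function. The weights also define a field $W\geq 0$ of symmetric endomorphisms with image $\ngo\cdot x$. The $\PPP$-invariant function $\Phi:=f-b+\unm|\nabla b|^2$ then satisfies
\[
 \Delta\Phi-2\la\nabla b,\nabla\Phi\ra\geq|\nabla^2b-W|^2\,,
\]
so that $\nabla^2b=W$ by the maximum principle. This is Theorem \ref{thm_convex}. To obtain Theorem \ref{thm_trans}, we transport a normal vector of a $\PPP$-orbit parallel along a gradient line of $b$. Pairing it with Killing fields gives a curve in $\ggo^*$. This curve is affine by the Jacobi equation, and it decays exponentially because the gradient flow expands $\ngo$. Hence it is zero, and so is the normal vector.

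Several ingredients are borrowed. For connected groups with a single orbit type, Theorem \ref{thm_convex} is in essence part of the rigidity theory in \cite{BL23}. In particular, $\Phi$ is the test function of that article, written on $M^n$ instead of a quotient, with our harmonic function taking the place of its modified Helmholtz decomposition. The weighted volume comes from \cite{BL23}, \cite{BL25}, and the estimate for it extends that of Lauret \cite{Lau}, whose endomorphism $\beta^+$ corresponds to $W$. Applying Bochner's formula to the logarithm of a harmonic function goes back to Yau \cite{Yau}; see \cite{LW} for a related rigidity argument. The weights are chosen following Kempf's theory of optimal destabilizing flags \cite{Kem}. The contribution of this article is the Jacobi field argument, together with direct proofs of the other steps. These allow singular orbits and disconnected groups, so that we can work with the isometry group as it is given.

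In Section \ref{sec_volume} we estimate the Laplacian of the weighted volume, and in Section \ref{sec_convex} we prove Theorem \ref{thm_convex}. Section \ref{sec_parabolic} checks its hypotheses for minimal parabolic subgroups. Theorems \ref{thm_trans} and \ref{thm_main} are proved in Sections \ref{sec_trans} and \ref{sec_main}, respectively. Appendix \ref{app_filtration} contains an elementary construction of the weights.

\section{The weighted volume of the orbits}\label{sec_volume}

A basis $X_1,\ldots,X_m$ of a real Lie algebra $\ngo$, together with \emph{weights} $w_1,\ldots,w_m\in\RR$, defines a decreasing \emph{filtration}
\[
 \ngo^t:=\Span\{X_i: w_i\geq t\}\,,\qquad t\in\RR\,.
\]
Any weighted basis defining the same filtration is said to be \emph{adapted} to it. The filtration determines the weights up to order.

\begin{definition}
The filtration is \emph{admissible} if $[\ngo^s,\ngo^t]\subset\ngo^{s+t}$ for all $s,t\in\RR$. Writing $[X_i,X_j]=\sum_k c_{ij}^kX_k$ in an adapted basis, this means that
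\begin{equation}\label{eqn_adm}
 c_{ij}^k\neq0\quad\Longrightarrow\quad w_k\geq w_i+w_j\,.
\end{equation}
\end{definition}

The following purely algebraic fact is proved in Appendix \ref{app_filtration}.

\begin{proposition}\label{prop_filt}
Every nilpotent real Lie algebra $\ngo\neq 0$ has an admissible filtration such that
\begin{enumerate}[{\rm (a)}]
\item $\sum_i w_i^2=\sum_i w_i$;
\item $w_i>0$ for all $i$;
\item every $\varphi\in\Aut(\ngo)$ preserves all the $\ngo^t$, and
$\int_0^\infty\log|\det(\varphi|_{\ngo^t})|\,dt=\log|\det\varphi|$.
\end{enumerate}
\end{proposition}

For instance, the weights are all equal to $1$ if $\ngo$ is abelian, and they are $\tfrac23,\tfrac23,\tfrac43$ for the three-dimensional Heisenberg algebra.

In this section and the next, $(M^n,g)$, $\PPP$ and $\ngo$ are as in Theorem \ref{thm_convex}, and $\ngo$ carries the above filtration. Using (ii), we set
\[
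 \delta(p):=|\det(\Ad(p)|_\pg)|=|\det(\Ad(p)|_\ngo)|\,,\qquad p\in\PPP\,.
\]
Fix an adapted basis and let $g_{ij}:=\la X_i,X_j\ra\in C^\infty(M)$. By (i), the Gram determinants $D_t:=\det(g_{ij})_{w_i,w_j\geq t}$ are positive; the empty determinant is $1$. We define
\[
 f:=\unm\int_0^\infty\log D_t\,dt\,,\qquad W_x:=\int_0^\infty\proj_{\ngo^t\cdot x}\,dt\,,
\]
where $\proj$ denotes orthogonal projection in $T_xM$. Both integrals are finite sums, so $f$ and $W$ are smooth.

Changing the adapted basis only adds a constant to $f$. When computing at a point $x$, we may and will therefore assume that $g_{ij}(x)=\delta_{ij}$, by applying the Gram--Schmidt process in order of decreasing weights. Then at $x$ we have $WX_i=w_iX_i$, and $W=0$ on $(\ngo\cdot x)^\perp$. In particular, $\tr W^2=\tr W=\sum_i w_i$.

\begin{lemma}\label{lem_f}
We have $f(p\cdot x)=f(x)-\log\delta(p)$ for all $p\in\PPP$. Moreover, if $u\in C^\infty(M)$ satisfies $Xu=0$ for all $X\in\ngo$, then $\la\nabla f,\nabla u\ra=\tr(W\,\nabla^2u)$.
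\end{lemma}

\begin{proof}
The isometry $p$ maps $X_x$ to $(\Ad(p)X)_{p\cdot x}$. Hence $D_t(x)=\det(\Ad(p)|_{\ngo^t})^2\cdot D_t(p\cdot x)$, and the first claim follows from Proposition \ref{prop_filt}(c). Since the $X_i$ are Killing fields, at $x$ we have
\[
 \nabla f=\unm\sum_i w_i\nabla g_{ii}=-\sum_i w_i\nabla_{X_i}X_i\,.
\]
As $X_iu\equiv0$, we also have $\la(\nabla^2u)X_i,X_i\ra=-\la\nabla_{X_i}X_i,\nabla u\ra$. This gives the second claim.
\end{proof}

\begin{lemma}\label{lem_laplace}
We have $\Delta f\geq\tr W^2$.
\end{lemma}

\begin{proof}
A symmetric matrix function $A$ with $A(x)=\Id$ satisfies $\Delta\log\det A=\sum_i\Delta A_{ii}-\sum_{i,j}|\nabla A_{ij}|^2$ at $x$. Bochner's formula for Killing fields and $\ric_g=-g$ give $\unm\Delta g_{ii}=|\nabla X_i|^2+g_{ii}$. Thus, at $x$,
\begin{equation}\label{eqn_laplace}
 \Delta f-\sum_i w_i=\sum_i w_i|\nabla X_i|^2-\unm\sum_{i,j}\min(w_i,w_j)\,|\nabla g_{ij}|^2\,,
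\end{equation}
and we must show that the right-hand side is non-negative.

Let $\{e_a\}$ be an orthonormal basis of $(\ngo\cdot x)^\perp$ and set $h_{ij}^a:=\la\nabla_{e_a}X_i,X_j\ra$. Using that $\nabla X_i$ is skew-symmetric, we obtain
\begin{align*}
 |\nabla X_i|^2&\geq2\sum_{a,j}(h^a_{ij})^2+\sum_{j,k}\la\nabla_{X_j}X_i,X_k\ra^2\,,\\
 |\nabla g_{ij}|^2&=\sum_a(h^a_{ij}+h^a_{ji})^2+\sum_k(X_kg_{ij})^2\,.
\end{align*}
The terms involving $h$ contribute non-negatively to \eqref{eqn_laplace}, because
\[
 \unm\min(w_i,w_j)\,(h^a_{ij}+h^a_{ji})^2\leq w_i(h^a_{ij})^2+w_j(h^a_{ji})^2\,.
\]
For the remaining ones, the Killing equation and Koszul's formula \cite[7.27]{Bes} yield
\[
 X_kg_{ij}=c_{ki}^j+c_{kj}^i\,,\qquad 2\,\la\nabla_{X_j}X_i,X_k\ra=c_{ji}^k+c_{jk}^i+c_{ik}^j\,.
\]
Since the weights are positive, \eqref{eqn_adm} shows that the upper index of a non-zero structure constant has strictly larger weight than both lower ones. Hence each of these two sums has at most one non-zero term. Squaring and relabelling, we get
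\begin{align*}
 \sum_{i,j,k}w_i\,\la\nabla_{X_j}X_i,X_k\ra^2&=\unc\sum_{i,j,k}(w_i+w_j+w_k)\,(c_{ij}^k)^2\,,\\
 \unm\sum_{i,j,k}\min(w_i,w_j)\,(X_kg_{ij})^2&=\sum_{i,j,k}w_i\,(c_{ki}^j)^2=\unm\sum_{i,j,k}(w_i+w_j)\,(c_{ij}^k)^2\,.
\end{align*}
The difference is $\unc\sum_{i,j,k}(w_k-w_i-w_j)(c_{ij}^k)^2$, which is non-negative by \eqref{eqn_adm}.
\end{proof}

\section{Proof of Theorem \ref{thm_convex}}\label{sec_convex}

We first construct the harmonic function. The Hahn--Banach argument is the one used for harmonic measures on foliations, see \cite{Can}.

\begin{lemma}\label{lem_harmonic}
There is a harmonic function $k>0$ on $M^n$ with $k(p\cdot x)=\delta(p)\,k(x)$ for all $p\in\PPP$ and $x\in M^n$.
\end{lemma}

\begin{proof}
Let $C(M)^\PPP$ be the space of continuous $\PPP$-invariant functions, with the supremum norm. By cocompactness such functions attain their extrema. Hence the positive ones form an open convex cone, and this cone is disjoint from the subspace $\{\Delta u: u\in C^\infty(M)^\PPP\}$, since $\Delta u\leq 0$ at a maximum of $u$. By the Hahn--Banach theorem there is a continuous linear functional $\mu$ on $C(M)^\PPP$ which is positive on the cone and vanishes on the subspace.

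Let $dq$ be a right Haar measure on $\PPP$; recall that $d(pq)=\delta(p)\,dq$. Being closed in the isometry group, $\PPP$ acts properly. Thus, for $F\in C_c(M)$,
\[
 \bar F(x):=\int_\PPP F(q\cdot x)\,dq
\]
defines an element of $C(M)^\PPP$, which is smooth if $F$ is. The functional $\nu(F):=\mu(\bar F)$ is a positive Radon measure on $M^n$. It is non-zero, because $\bar F>0$ whenever $F\geq0$ is positive on a compact set meeting every orbit. For $F\in C^\infty_c(M)$ we have $\nu(\Delta F)=\mu(\Delta\bar F)=0$. By Weyl's lemma, $\nu=k\cdot{\rm vol}_g$ for a smooth harmonic function $k\geq0$, and $k>0$ by the strong maximum principle. Finally, $\overline{F\circ p^{-1}}=\delta(p)\,\bar F$ gives $\nu(F\circ p^{-1})=\delta(p)\,\nu(F)$, that is, $k\circ p=\delta(p)\,k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_convex}]
The function $b:=-\log k$ satisfies
\[
 \Delta b=|\nabla b|^2\,,\qquad b(p\cdot x)=b(x)-\log\delta(p)\,.
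\]
Thus $\nabla b$ is $\PPP$-invariant, and by Lemma \ref{lem_f} so is $\Phi:=f-b+\unm|\nabla b|^2$. Since $\ngo$ is nilpotent, $\delta=1$ on $\exp(\ngo)$, and hence $Xb=0$ for all $X\in\ngo$.

Consider the operator $\mathcal{L}u:=\Delta u-2\la\nabla b,\nabla u\ra$. Bochner's formula and $\ric_g=-g$ give
\[
 \unm\Delta|\nabla b|^2=|\nabla^2b|^2+\la\nabla b,\nabla|\nabla b|^2\ra-|\nabla b|^2\,.
\]
Together with Lemmas \ref{lem_f} and \ref{lem_laplace}, this shows that
\[
 \mathcal{L}\big(\unm|\nabla b|^2\big)=|\nabla^2b|^2-|\nabla b|^2\,,\qquad
 \mathcal{L}(-b)=|\nabla b|^2\,,\qquad
 \mathcal{L}f\geq\tr W^2-2\tr(W\,\nabla^2b)\,.
\]
Adding up,
\[
 \mathcal{L}\Phi\geq|\nabla^2b-W|^2\geq0\,.
\]
By cocompactness $\Phi$ attains its maximum, so it is constant by the strong maximum principle. Therefore $\nabla^2b=W$, and $|\nabla b|^2=\Delta b=\tr W$ is constant.
\end{proof}

\section{Minimal parabolic subgroups}\label{sec_parabolic}

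Let $\G$ be the identity component of the isometry group of a connected homogeneous manifold $(M^n,g)$, and let $\ggo=\lgo\ltimes\rg$ be a Levi decomposition of its Lie algebra. The ideal $\ug:=[\ggo,\rg]$ acts trivially in every finite-dimensional irreducible representation of $\ggo$, see \cite[Ch.~I, \S5.3 and \S6.4]{Bou}. We have
\[
 \ggo/\ug\simeq\lgo\oplus\zg\,,
\]
where $\zg:=\rg/\ug$ is central. The connected group $\G$ acts trivially on $\zg$, and it acts on the ideal $\lgo$ of $\ggo/\ug$ through a surjective homomorphism $\pi:\G\to\Ll$ onto the adjoint group of $\lgo$.

We recall some facts from \cite[Ch.~VI and VII]{Kna}. Since $\Ll$ has trivial center, the factor $\K$ in an Iwasawa decomposition $\Ll=\K\Aa\N_0$ is compact. If $\K_0$ is the centralizer of $\Aa$ in $\K$, then $\Q:=\K_0\Aa\N_0$ is a closed, cocompact subgroup of $\Ll$ normalizing $\N_0$, with Lie algebra $\qg=\kg_0\oplus\ag\oplus\ngo_0$. Moreover, $\ngo_0=[\ag,\ngo_0]$ is the orthogonal complement of $\qg$ with respect to the Killing form of $\lgo$.

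\begin{definition}
The group $\PPP:=\pi^{-1}(\Q)$, with Lie algebra $\pg=\qg\ltimes\rg$, is called a \emph{minimal parabolic subgroup} of $\G$. We set $\ngo:=\ngo_0\ltimes\ug$.
\end{definition}

Let $\kappa$ be the pull-back to $\ggo$ of the Killing form of $\ggo/\rg\simeq\lgo$, an $\Ad(\G)$-invariant bilinear form, and let $\pg^\circ\subset\ggo^*$ be the annihilator of $\pg$. By the above,
\begin{equation}\label{eqn_dual}
 \pg^\circ=\{\kappa(X,\cdot\,): X\in\ngo\}\,.
\end{equation}

\begin{lemma}\label{lem_parabolic}
The group $\PPP$ is closed and acts cocompactly on $M^n$, and $\ngo$ is an $\Ad(\PPP)$-invariant nilpotent ideal of $\pg$ satisfying {\rm (i)} and {\rm (ii)} in Theorem \ref{thm_convex}.
\end{lemma}

\begin{proof}
Clearly $\PPP$ is closed. It acts cocompactly because $\PPP\backslash\G\simeq\Q\backslash\Ll$ is compact and $\G$ is transitive. Since $\PPP$ acts on $\ggo/\ug$ through $\Q$, it preserves $\ngo$, and it acts on
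\begin{equation}\label{eqn_quotient}
 \pg/\ngo\simeq\kg_0\oplus\ag\oplus\zg
\end{equation}
through the compact group $\K_0$. This gives (ii).

On each composition factor of the $\ggo$-module $\ggo$, the ideal $\ug$ acts trivially, and $\ngo_0$ acts by nilpotent maps by Lie's theorem applied to $\ag\oplus\ngo_0$. Hence $\ad X$ is nilpotent on $\ggo$ for all $X\in\ngo$, and in particular $\ngo$ is nilpotent. If $X\in\ngo$ vanishes at some point, then $\ad X$ is also semisimple, isotropy groups being compact. Thus $\ad X=0$, so the vector field $X$ is $\G$-invariant and vanishes everywhere. This gives (i).
\end{proof}

\section{Transitivity}\label{sec_trans}

We keep the notation of Section \ref{sec_parabolic} and suppose that $\ric_g=-g$. If $\ngo=0$ then $\PPP=\G$ by \eqref{eqn_dual}, and Theorem \ref{thm_trans} is trivial. So assume that $\ngo\neq0$, let $b$ be given by Theorem \ref{thm_convex}, and write $Z:=\nabla b$ and $W=\nabla^2b$. Since $|Z|$ is constant, the integral curves of $Z$ are geodesics defined on all of $\RR$. Let $\gamma$ be one of them. As $Z$ is $\PPP$-invariant, it commutes with every $X\in\pg$. Hence, along $\gamma$,
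\begin{equation}\label{eqn_ode}
 X'=\nabla_ZX=\nabla_XZ=WX\,,\qquad X\in\pg\,.
\end{equation}
To a vector $v\in T_xM$ we associate $\eta_v\in\ggo^*$, defined by $\eta_v(Y):=\la Y_x,v\ra$. Notice that $v\perp\pg\cdot x$ if and only if $\eta_v\in\pg^\circ$.

\begin{lemma}\label{lem_affine}
Let $V$ be a parallel field along $\gamma$ with $V(0)\perp\pg\cdot\gamma(0)$. Then the curve $\eta(t):=\eta_{V(t)}$ lies in $\pg^\circ$ and is an affine function of $t$.
\end{lemma}

\begin{proof}
The image of $W_x$ is $\ngo\cdot x$. By (i) there are thus linear maps $B_t:\pg\to\ngo\subset\pg$, smooth in $t$, with $WX_{\gamma(t)}=(B_tX)_{\gamma(t)}$. By \eqref{eqn_ode}, the restriction of $\eta(t)$ to $\pg$ solves the linear ODE $\eta'(t)=\eta(t)\circ B_t$. It vanishes at $t=0$, hence for all $t$.

In particular $V\perp\ngo\cdot\gamma$, so that $WV=0$ and $W'V=(WV)'=0$. The Riccati equation $W'+W^2+R(\,\cdot\,,Z)Z=0$ now gives $R(V,Z)Z=0$. Every $Y\in\ggo$ is a Jacobi field along $\gamma$, and therefore
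\[
 \la Y,V\ra''=-\la R(Y,Z)Z,V\ra=-\la Y,R(V,Z)Z\ra=0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_trans}]
By (i) and \eqref{eqn_dual},
\[
 \Vert\eta\Vert_x:=\min\{\,|X_x|: X\in\ngo,\ \kappa(X,\cdot\,)=\eta\,\}
\]
is a Euclidean norm on $\pg^\circ$ depending continuously on $x\in M^n$. Let $\varepsilon>0$ be the smallest positive eigenvalue of $W$. For $X\in\ngo$, \eqref{eqn_ode} gives $\ddt|X|^2=2\la WX,X\ra\geq2\varepsilon|X|^2$ along any integral curve $\gamma$ of $Z$. Consequently,
\begin{equation}\label{eqn_growth}
 \Vert\eta\Vert_{\gamma(t)}\geq e^{\varepsilon t}\,\Vert\eta\Vert_{\gamma(0)}\,,\qquad\eta\in\pg^\circ,\quad t\geq0\,.
\end{equation}

Let $\mathcal{S}$ be the set of all unit vectors $v\in T_xM$, $x\in M^n$, with $v\perp\pg\cdot x$. It is a closed, $\PPP$-invariant subset of the unit tangent bundle, so $\PPP$ acts on it cocompactly. The function $v\mapsto\Vert\eta_v\Vert_x$ on $\mathcal{S}$ is continuous, and it is $\PPP$-invariant because $\kappa$ and $\ngo$ are. Hence it is bounded by a constant $C$.

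Suppose that $v\in\mathcal{S}\cap T_xM$. Let $\gamma$ be the integral curve of $Z$ with $\gamma(0)=x$, and let $V$ be the parallel field with $V(0)=v$. By Lemma \ref{lem_affine} we have $V(t)\in\mathcal{S}$ for all $t$, so \eqref{eqn_growth} yields
\[
 \Vert\eta_{V(t)}\Vert_{x}\leq e^{-\varepsilon t}\,\Vert\eta_{V(t)}\Vert_{\gamma(t)}\leq C\,e^{-\varepsilon t}\,,\qquad t\geq0\,.
\]
But $\eta_{V(t)}$ is affine in $t$, and so it vanishes identically. Thus $v$ is orthogonal to $\ggo\cdot x=T_xM$, which is absurd. We conclude that $\mathcal{S}$ is empty. All orbits of the identity component of $\PPP$ are therefore open, and since $M^n$ is connected there is only one.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

We will use the Cartan--Iwasawa--Malcev theorem \cite[Ch.~XV, Thm.~3.1]{Hoc}. It states that every compact subgroup of a connected Lie group $\F$ lies in a maximal compact subgroup $\K'$, that $\K'$ is unique up to conjugation, and that $\F/\K'$ is diffeomorphic to a Euclidean space.

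\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $g$ be a homogeneous metric on $M^n=\RR^n$ with $\ric_g=\lambda\cdot g$. By Myers' theorem $\lambda\leq0$. If $\lambda=0$ then $g$ is flat by \cite{AK}, so $(M^n,g)$ is isometric to the abelian group $\RR^n$ with its standard metric. After scaling we may thus assume that $\lambda=-1$.

By Theorem \ref{thm_trans}, the identity component $\F$ of $\PPP$ is transitive. It is closed in the isometry group, so $M^n=\F/\Hh$ with $\Hh$ compact. Let $\K'\geq\Hh$ be a maximal compact subgroup of $\F$. The bundle $\F/\Hh\to\F/\K'$ has contractible total space and base. Its fibre $\K'/\Hh$ is then a contractible closed manifold, that is, a point. Thus $\Hh=\K'$, and every compact subgroup of $\F$ has a fixed point.

The Lie algebra $\cg:=[\kg_0,\kg_0]\subset\pg$ is semisimple of compact type, so by Weyl's theorem it generates a compact subgroup $\Cc\leq\F$. Let $x$ be a fixed point of $\Cc$, and let $\bg\subset\pg$ be the preimage of the center of $\pg/\ngo$. By \eqref{eqn_quotient} we have $\pg=\cg\oplus\bg$ as vector spaces, and hence $\bg\cdot x=\pg\cdot x=T_xM$. The subspace $\tg:=\{X\in\bg: X_x=0\}$ meets $\ngo$ trivially by (i), so it has a complement $\sg$ in $\bg$ containing $\ngo$. Since $[\pg,\sg]\subset\ngo$, this complement is a solvable ideal of $\pg$.

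Evaluation $\sg\to T_yM$ is an isomorphism for $y=x$, and therefore for all $y$, because $\F$ is transitive and preserves $\sg$. The connected solvable Lie group $\Ss\leq \F$ with Lie algebra $\sg$ thus acts transitively and with discrete isotropy. The orbit map $\Ss\to M^n$ is a covering, hence a diffeomorphism, and it pulls $g$ back to a left-invariant metric on $\Ss$.
\end{proof}

\begin{remark}
For $\lambda<0$, the assumption $M^n=\RR^n$ served only to find a fixed point of $\Cc$ and to exclude non-trivial coverings. For an arbitrary homogeneous Einstein space with $\lambda<0$, the fixed point exists by \cite[Thm.~0.1]{JP}, and a transitive solvable group of isometries forces simple connectivity by \cite{Jab}. With these two results, Theorem \ref{thm_trans} also gives Alekseevskii's conjecture, by the same final deduction as in \cite{BL23}.
\end{remark}

\appendix

\section{The optimal filtration of a nilpotent Lie algebra}\label{app_filtration}

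Let $\ngo$ be a nilpotent real Lie algebra of dimension $m\geq1$. We call $\sum_i(w_i-1)^2$ the \emph{energy} of a filtration with weights $w=(w_1,\ldots,w_m)$. The next lemma is Kempf's argument \cite{Kem} in this special case.

\begin{lemma}\label{lem_kempf}
There is a unique admissible filtration of least energy, and it is preserved by $\Aut(\ngo)$.
\end{lemma}

\begin{proof}
For a fixed basis, the vectors $w$ satisfying \eqref{eqn_adm} form a closed convex cone in $\RR^m$. This cone depends only on which structure constants are non-zero. Thus only finitely many cones occur, and the least energy is attained. By the Bruhat decomposition, any two flags in a vector space have a common adapted basis. In such a basis for two minimizing filtrations, both weight vectors are the point nearest to $(1,\ldots,1)$ in one and the same cone, so they agree. Invariance follows from uniqueness, since automorphisms preserve admissibility and energy.
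\end{proof}

Fix this filtration and set $\ngo^{>t}:=\bigcup_{s>t}\ngo^s$. Let $\nb=\bigoplus_t\nb_t$, with $\nb_t:=\ngo^t/\ngo^{>t}$, be the associated graded Lie algebra. An adapted basis $\{X_i\}$ of $\ngo$ induces a homogeneous basis $\{\bar X_i\}$ of $\nb$, and every homogeneous basis arises in this way. Its structure constants are $\bar c_{ij}^k=c_{ij}^k$ if $w_k=w_i+w_j$, and $\bar c_{ij}^k=0$ otherwise.

Given such a basis, call $v\in\RR^m$ a \emph{variation} if $v_k\geq v_i+v_j$ whenever $\bar c_{ij}^k\neq0$. In that case $w+sv$ satisfies \eqref{eqn_adm} for small $s>0$, and minimality gives
\begin{equation}\label{eqn_var}
 \sum_i(w_i-1)\,v_i\geq0\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_filt}]
(a) Apply \eqref{eqn_var} to $v=\pm w$.

(b) Suppose that the smallest weight $\tau$ is non-positive. The $\ngo^t$ are ideals, being invariant under inner automorphisms. If $\tau<0$, then $[\ngo,\ngo^t]\subset\ngo^t\subset\ngo^{>t+\tau}$ shows that $\nb_\tau$ is central in $\nb$. If $\tau=0$, then $\nb_0=\ngo/\ngo^{>0}$ is a non-zero nilpotent Lie algebra and has non-trivial center. In both cases there is $0\neq\bar X\in\nb_\tau$ such that $E:=\ad\bar X$ is a nilpotent derivation of $\nb$ which preserves each $\nb_t$ and vanishes on $\nb_\tau$.

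We use the weight filtration of $E$, cf.~\cite[\S1.6]{Del}. Choose a Jordan basis for $E$ in each $\nb_t$, with $\bar X_m=\bar X$. To the members $Y,EY,\ldots,E^dY$ of each Jordan chain assign the numbers $v_i=-d,-d+2,\ldots,d$, in this order. Then $v_m=0$, and the $v_i$ sum to zero over each $\nb_t$. There is a representation of $\slg(2,\RR)$ on $\nb$ with raising operator $E$ and weight operator $\diag(v_1,\ldots,v_m)$. Since $E$ is a derivation, it annihilates the Lie bracket of $\nb$, viewed as a vector in the module $\Lambda^2\nb^*\otimes\nb$. This vector is therefore a sum of highest weight vectors, and these have non-negative weights. In other words, $v_k-v_i-v_j\geq0$ whenever $\bar c_{ij}^k\neq0$, so $v$ is a variation.

Now raise $v_m$ from $0$ to $1$. This could only violate inequalities in which $m$ is a lower index. But $\bar c_{mj}^k\neq0$ means that $E\bar X_j=\bar X_k$, and then $j,k\neq m$ and $v_k=v_j+2$. Hence the new $v$ is still a variation. It satisfies $\sum_i(w_i-1)v_i=\tau-1<0$, contradicting \eqref{eqn_var}.

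(c) The first claim is part of Lemma \ref{lem_kempf}. For $a\in\RR$, let $\ngo_{(a)}\subset\ngo$ be the subspace whose complexification is the sum of the generalized eigenspaces of $\varphi$ with eigenvalues of modulus $e^a$. Then $[\ngo_{(a)},\ngo_{(a')}]\subset\ngo_{(a+a')}$. Each $\ngo^t$ is $\varphi$-invariant, hence the direct sum of its intersections with the $\ngo_{(a)}$. So there is an adapted basis with $X_i\in\ngo_{(a_i)}$, and in this basis both $\pm(a_1,\ldots,a_m)$ are variations. By (b) and \eqref{eqn_var},
\[
 \int_0^\infty\log|\det(\varphi|_{\ngo^t})|\,dt=\int_0^\infty\sum_{w_i\geq t}a_i\,dt=\sum_iw_ia_i=\sum_ia_i=\log|\det\varphi|\,.\qedhere
\]
\end{proof}

\end{document}
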